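\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\lam}{\lambda}

\begin{document}
\title{On counting independent sets in regular linear hypergraphs without linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two upper bounds of Cohen, Perkins, Sarantis and Tetali on the number of independent sets in an $r$-uniform, $d$-regular, linear hypergraph with $n$ vertices. For weak independent sets, the binary logarithm of this number is at most $\frac{r-1}{r}n+O(nd^{-1/(r-1)})$. For strong independent sets, it is at most $\frac nr+\frac{4n}{d}$. The original proofs exclude cross-edges and, in the strong case, require $r=3$. Neither restriction is needed here. We keep the integration step of the occupancy method and replace the linear programs by double counting.
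\end{abstract}

\section{Introduction}

Among regular graphs of a given degree, complete bipartite graphs have the most independent sets per vertex. Kahn~\cite{Kahn} proved this within the class of bipartite graphs, and Zhao~\cite{Zhao} proved it in general. Throughout, $\log$ has base $2$ and $\ln$ has base $e$.

\begin{thm}[Kahn, Zhao]
The number $i(G)$ of independent sets of a $d$-regular graph $G$ on $n$ vertices satisfies
\[
\frac{\log i(G)}{n}\le \frac{\log(2^{d+1}-1)}{2d}\le \frac12+\frac1{2d}\,.
\]
\end{thm}

We are concerned with analogues for hypergraphs. A hypergraph is \emph{$r$-uniform} if all its edges have size $r$, \emph{$d$-regular} if every vertex lies in $d$ edges, and \emph{linear} if no two edges share more than one vertex. We always assume $r\ge2$ and $d\ge1$. Two distinct vertices are \emph{neighbors} if some edge contains both, and $N(v)$ is the set of neighbors of $v$. An edge that avoids a vertex $v$ but contains two of its neighbors is called a \emph{cross-edge}.

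For $2\le k\le r$, let $\cI_k(G)$ be the family of vertex sets that meet every edge of $G$ in fewer than $k$ vertices, and put $i_k(G)=|\cI_k(G)|$. The members of $\cI_2(G)$ are the \emph{strong} independent sets, and those of $\cI_r(G)$ are the \emph{weak} ones. If $G$ is $r$-partite and regular, every subset of the union of $k-1$ parts belongs to $\cI_k(G)$, so $\log i_k(G)\ge (k-1)n/r$.

\begin{question}\label{q:main}
By how much can $\frac1n\log i_k(G)$ exceed $\frac{k-1}{r}$ when $G$ is an $r$-uniform, $d$-regular, linear hypergraph on $n$ vertices?
\end{question}

\subsection{Strong independent sets}

For $k=2$, Ordentlich and Roth~\cite{OR} bounded the excess in Question~\ref{q:main} by $O(\log^2(rd)/(rd))$. Cohen, Perkins, Sarantis and Tetali~\cite{CPST} removed the logarithms in one case.

\begin{thm}[Cohen, Perkins, Sarantis, Tetali]\label{thm:oldstrong}
If $G$ is a $3$-uniform, $d$-regular, linear hypergraph with $n$ vertices and no cross-edges, then $\frac1n\log i_2(G)\le\frac13+O(1/d)$.
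\end{thm}

Their proof solves a linear program whose variables are the probabilities of the possible configurations around a vertex. Most of the work lies in checking that a dual solution is feasible. They ask whether the cross-edge assumption can be dropped, and whether a simpler analysis would cover all $r$. Our first result answers both questions.

\begin{thm}\label{thm:strong}
Every $r$-uniform, $d$-regular, linear hypergraph $G$ on $n$ vertices satisfies
\[
\frac{\log i_2(G)}{n}\le\frac1r+\frac4d\,.
\]
\end{thm}

As in~\cite{CPST}, the proof also bounds the independence polynomial at every positive fugacity; see~\eqref{eq:strongZ}.

\subsection{Weak independent sets}

For fixed $r$, the container method bounds the excess in Question~\ref{q:main} by $d^{-1/k}$ times a power of $\log d$, as shown by Balobanov and Shabanov~\cite{BS}. The other main theorem of~\cite{CPST} improves the exponent when $k=r$. It too is proved by solving a linear program.

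\begin{thm}[Cohen, Perkins, Sarantis, Tetali]\label{thm:oldweak}
If $G$ is an $r$-uniform, $d$-regular, linear hypergraph with $n$ vertices and no cross-edges, then $\frac1n\log i_r(G)\le\frac{r-1}{r}+O(d^{-1/(r-1)})$.
\end{thm}

Again we prove the bound for all linear hypergraphs.

\begin{thm}\label{thm:weak}
For $r\ge3$, every $r$-uniform, $d$-regular, linear hypergraph $G$ on $n$ vertices satisfies
\[
\frac{\log i_r(G)}{n}\le\frac{r-1}{r}+\frac6r\,d^{-1/(r-1)}\,.
\]
\end{thm}

For $r=2$ weak and strong independent sets are the same. Theorems~\ref{thm:strong} and~\ref{thm:weak} therefore contain Theorems~\ref{thm:oldstrong} and~\ref{thm:oldweak} for all $r$ and $d$, with absolute implied constants.

Recent work on weak independent sets has mostly concerned hypergraphs that need not be linear. Sarantis, Tetali and Zheng~\cite{STZ} proved asymptotic cases of a conjecture of Balogh, Bollob\'as and Narayanan~\cite{BBN}, and Chang, Fang, Gao and Yang~\cite{CFGY} have now proved the whole conjecture. The leading term in that setting is $\frac1r\log(2^r-2)$. This exceeds $\frac{r-1}{r}$ for $r\ge3$, so those bounds do not imply Theorem~\ref{thm:oldweak}. For linear hypergraphs, Zhang and Xu~\cite{ZX} estimate the occupancy fraction at small fugacity by cluster expansion.

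\subsection{Constructions and conjectures}

For each prime $d>r$, an $r$-partite, $r$-uniform, $d$-regular, linear hypergraph with $rd$ vertices and $r(2^d-1)+1$ strong independent sets is described in~\cite{CPST}. Hence the order $1/d$ in Theorem~\ref{thm:strong} is best possible for every fixed $r$. It is conjectured there that the error term is $O(\log r/(rd))$. Theorem~\ref{thm:strong} gives the conjectured dependence on $d$ for each $r$; we do not address the dependence on $r$.

We have not tried to optimize constants. When there are no cross-edges, the linear programs of~\cite{CPST} give smaller ones, for instance about $0.604$ in place of $4$ when $r=3$ and $d$ is large.

\section{Occupancy fraction and the hard-core model}\label{sec:hc}

From now on $G$ is $r$-uniform, $d$-regular and linear, with $n$ vertices. Fix $k$. The \emph{hard-core model} at fugacity $\lam>0$ is the random set $\bI\in\cI_k(G)$ with
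\[
\Pr(\bI=I)=\frac{\lam^{|I|}}{Z(\lam)}\,,\qquad Z(\lam)=\sum_{I\in\cI_k(G)}\lam^{|I|}\,.
\]
Thus $Z(0)=1$ and $Z(1)=i_k(G)$. Following the occupancy method of Davies, Jenssen, Perkins and Roberts~\cite{DJPR}, we bound $Z$ by integrating the identity $\E|\bI|=\lam(\ln Z(\lam))'$.

Given $I\in\cI_k(G)$, call a vertex $w$ \emph{free} if $I\cup\{w\}\in\cI_k(G)$, and let $U(I)$ be the set of free vertices. A free vertex is \emph{occupied} if it lies in $I$, and \emph{available} otherwise. Inserting $w$ is a bijection from the sets for which $w$ is available to those in which it is occupied, and it multiplies probabilities by $\lam$. Hence $\Pr(w\in\bI)=\frac{\lam}{1+\lam}\Pr(w\in U(\bI))$. Summing over $w$ gives
\[
(\ln Z(\lam))'=\frac{\E|U(\bI)|}{1+\lam}\,.
\]

Independently of $\bI$, choose a uniformly random pair $(\bv,\be)$ consisting of a vertex and an edge containing it. Both $\bv$ and $\be$ are uniformly distributed. Put
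\[
T=|\be\cap U(\bI)|\,,\qquad \tau(\lam)=\E T=\frac rn\,\E|U(\bI)|\,.
\]
Integrating, we obtain
\begin{equation}\label{eq:int}
\frac{\ln Z(\lam)}{n}=\frac{k-1}{r}\ln(1+\lam)+\frac1r\int_0^\lam\frac{\tau(t)-(k-1)}{1+t}\,dt\,.
\end{equation}
So it is enough to show that, on average, an edge has not many more than $k-1$ free vertices.

This framework comes from~\cite{DJPR}, and the idea of counting the available vertices of a random edge comes from~\cite[Section~4]{CPST}. The next step is different. Those papers condition on $\bI$ outside a neighborhood and compute the law inside it, which is where cross-edges cause trouble. We will only insert vertices into $\bI$ and count the ways of undoing the insertion.

\section{Weak independent sets: proof of Theorem~\ref{thm:weak}}\label{sec:weak}

In this section $k=r\ge3$. The estimate we need says that an edge is rarely entirely free.

\begin{prop}\label{prop:weak}
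For every $\lam>0$,
\[
\Pr(T=r)\le\frac{(1+\lam)^r}{d\,\lam^{r-1}}\,.
\]
\end{prop}

We first deduce the theorem. Put $a=2d^{-1/(r-1)}$. Since $\tau-(r-1)\le\Pr(T=r)$, Proposition~\ref{prop:weak} gives, for $0<t\le1$,
\[
\frac{\tau(t)-(r-1)}{1+t}\le\min\{1,(a/t)^{r-1}\}\le\min\{1,(a/t)^2\}\,.
\]
The last function has integral $2a$ over $(0,\infty)$. By~\eqref{eq:int} with $\lam=1$,
\[
\frac{\ln i_r(G)}{n}\le\frac{r-1}{r}\ln2+\frac4r\,d^{-1/(r-1)}\,.
\]
As $4/\ln2<6$, Theorem~\ref{thm:weak} follows.

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Fix a vertex $v$. To each pair $(e,I)$ with $e$ an edge, $I\in\cI_r(G)$ and $v\in e\subseteq U(I)$, assign the set
\[
J=(I\cup e)\setminus\{v\}\,.
\]
The only edge contained in $J\cup\{v\}=I\cup e$ is $e$. Indeed, any other such edge would meet $e$ in at most one vertex, by linearity. It would then lie in $I\cup\{w\}$ for some $w\in e$, which is impossible because $w$ is free.

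It follows that $J\in\cI_r(G)$ and that $J$ determines $e$. Moreover $I=(J\setminus e)\cup S$ for some $S\subseteq e$, and $|J\setminus e|=|J|-(r-1)$. So the sum of $\lam^{|I|}$ over the pairs assigned to a given $J$ is at most $\lam^{|J|-(r-1)}(1+\lam)^r$. Summing over $J$ and dividing by $Z(\lam)$, we get
\[
\sum_{e\ni v}\Pr\bigl(e\subseteq U(\bI)\bigr)\le\frac{(1+\lam)^r}{\lam^{r-1}}\,.
\]
The average of the left side over $v$ is $d\Pr(T=r)$.
\end{proof}

\section{Strong independent sets: proof of Theorem~\ref{thm:strong}}\label{sec:strong}

Now let $k=2$, so that a vertex is free exactly when it has no occupied neighbor.

\begin{prop}\label{prop:strong}
We have
\[
\tau(\lam)-1\le\sqrt{\frac{r}{\lam d}}\quad\text{for all }\lam>0,
\qquad
\tau(\lam)-1\le\frac{r(1+\lam)}{(\lam d)^2}\quad\text{for }\lam\ge\frac r{2d}\,.
\]
\end{prop}

Substituting these two bounds in~\eqref{eq:int} shows that, for every $\lam>0$,
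\begin{equation}\label{eq:strongZ}
\begin{aligned}
\frac{\ln Z(\lam)}{n}-\frac{\ln(1+\lam)}{r}
&\le\int_0^{r/(2d)}\frac{dt}{\sqrt{rd\,t}}+\int_{r/(2d)}^\infty\frac{dt}{d^2t^2}\\
&=\frac{\sqrt2}{d}+\frac2{rd}\,.
\end{aligned}
\end{equation}
Taking $\lam=1$ gives Theorem~\ref{thm:strong}, since $(\sqrt2+1)/\ln2<4$.

To prove the proposition, we offset the edges with several free vertices against the edges with none. Both are compared with the vertices that have exactly one occupied neighbor.

\begin{proof}[Proof of Proposition~\ref{prop:strong}]
Let $Y=|N(\bv)\cap\bI|$, and let $M$ be the number of available vertices in $\be\setminus\{\bv\}$. Condition on $\bv=v$, and take $w\in N(v)$ and $j\ge0$. Inserting $w$ shows that
\[
\lam\Pr(w\text{ is available},\ Y=j)=\Pr(w\in\bI,\ Y=j+1)\,.
\]
By linearity, each $w\in N(v)$ lies in exactly one of the $d$ edges through $v$. Summing over $w$ and averaging over $v$ therefore gives
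\begin{equation}\label{eq:insert}
\lam d\,\E\bigl[M\one_{\{Y=j\}}\bigr]=(j+1)\Pr(Y=j+1)\,.
\end{equation}
We use this for $j=0$ and $j=1$.

The event $Y=0$ says that $\bv$ is free. Given $\bI$ and $\be$, it has probability $T/r$. When it occurs, no vertex of $\be\setminus\{\bv\}$ is occupied, so $M=T-1$. Thus the case $j=0$ reads
\begin{equation}\label{eq:pairs}
\E[T(T-1)]=\frac{r}{\lam d}\Pr(Y=1)\,.
\end{equation}
By convexity $\tau(\tau-1)\le r/(\lam d)$, which implies the first bound.

If $Y=1$, then $\bv$ is not free. So either $T=0$, or $\be$ contains the unique occupied neighbor of $\bv$, or $M\ge1$. Intersected with $\{Y=1\}$, the second alternative has probability at most $1/d$. The third has probability at most $2/(\lam d)$, by~\eqref{eq:insert} with $j=1$. Hence
\begin{equation}\label{eq:empty}
\Pr(Y=1)-\Pr(T=0)\le\frac1d+\frac2{\lam d}\le\frac{2(1+\lam)}{\lam d}\,.
\end{equation}

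Finally, $T-1\le\binom T2-\one_{\{T=0\}}$ for every integer $T\ge0$. If $r/(2\lam d)\le1$, then~\eqref{eq:pairs} and~\eqref{eq:empty} give
\begin{align*}
\tau-1&\le\frac{r}{2\lam d}\Pr(Y=1)-\Pr(T=0)\\
&\le\frac{r}{2\lam d}\bigl(\Pr(Y=1)-\Pr(T=0)\bigr)\le\frac{r(1+\lam)}{(\lam d)^2}\,.\qedhere
\end{align*}
\end{proof}

Identities such as~\eqref{eq:insert} are standard for Gibbs measures; this one is a discrete case of the Georgii--Nguyen--Zessin equation~\cite{NZ}. Perarnau and Perkins~\cite{PP} earlier used the distribution of the number of occupied neighbors to constrain occupancy linear programs.

\section{Conclusions}

Theorems~\ref{thm:oldstrong} and~\ref{thm:oldweak} are now proved, without the cross-edge assumption. We close with an extension and a limitation of the argument, neither of which is used above.

\subsection{Intermediate values of $k$}

The insertion in Section~\ref{sec:weak} also improves the dependence on $d$ in the bound of~\cite{BS} for the remaining values of $k$.

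\begin{thm}
For $3\le k\le r$, every $r$-uniform, $d$-regular, linear hypergraph $G$ on $n$ vertices satisfies
\[
\frac{\log i_k(G)}{n}\le\frac{k-1}{r}+6\,d^{-1/(k-1)}\,.
\]
\end{thm}

\begin{proof}
For each $I\in\cI_k(G)$ and each edge $e$ with $|e\cap U(I)|\ge k$, choose a $(k-1)$-set $S$ with $e\cap I\subseteq S\subseteq e\cap U(I)$, and put $J=I\cup S$. Let $v$ be any of the $|e\cap U(I)|-(k-1)$ free vertices of $e\setminus S$. By linearity, as before, $e$ is the only edge that meets $J\cup\{v\}$ in at least $k$ vertices. So $J\in\cI_k(G)$, and $(J,v)$ determines $e$.

Since $J\setminus e\subseteq I\subseteq J$, the triples $(I,e,v)$ giving a fixed $(J,v)$ have total weight at most $\lam^{|J|}(1+1/\lam)^{k-1}$. There are $nd/r$ edges, so summing over $(J,v)$ yields
\[
\frac{nd}{r}\bigl(\tau(\lam)-(k-1)\bigr)\le n(1+1/\lam)^{k-1}\,.
\]
Put $a=2d^{-1/(k-1)}$. Using also $\tau\le r$, we get $\tau(t)-(k-1)\le r\min\{1,(a/t)^2\}$ for $0<t\le1$. The error term in~\eqref{eq:int} at $\lam=1$ is therefore at most $2a$, and $4/\ln 2<6$.
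\end{proof}

\subsection{The second-order term for weak independent sets}

It is conjectured in~\cite{CPST} that the true excess for $k=r$ is of order $1/d$ when $r$ is fixed. Small fugacities are an obstacle to proving this from~\eqref{eq:int}. Any set $S$ is contained in $\bI$ with probability at most $\lam^{|S|}$, so a vertex fails to be free with probability at most $d\lam^{r-1}$. Hence $\tau(\lam)\ge r-\frac12$ whenever $\lam\le(2rd)^{-1/(r-1)}$, and this range alone contributes a term of order $d^{-1/(r-1)}$. A better exponent would require showing that the integrand in~\eqref{eq:int} is negative enough at larger fugacities to cancel it.

\end{document}
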